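\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Vol}{Vol}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[The discrete length-volume inequality]{A short proof of the discrete length-volume inequality for cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of K. Kinneberg bounds the volume of a weighted open cover of $[0,1]^n$ from below by the product of the chain distances between opposite faces. We prove this theorem, for arbitrary open covers and with a separate weight in each direction, in less than a page. The argument applies Brouwer's fixed point theorem to one explicit map, built from the sublevel and superlevel sets of the chain distances. It needs no partition of unity, no nerve, and no perturbation of the cover.
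\end{abstract}

\maketitle

\section{Introduction} \label{introsec}

A cube whose opposite faces are far apart must have large volume. In Riemannian geometry, this principle goes back to A. Besicovitch \cite{Bes52} and W. Derrick \cite{Der69}. To state it, write $Q=[0,1]^n$, where $n\geq 1$, and let
$$F_k=\{x\in Q : x_k=0\}, \qquad F_k'=\{x\in Q : x_k=1\}, \qquad 1\leq k\leq n.$$

\begin{theorem} \label{Derrick}
If $g$ is a Riemannian metric on $Q$ in which $F_k$ and $F_k'$ are at distance $d_k$, then $\Vol(g)\geq d_1\cdots d_n$.
\end{theorem}

The usual proof considers the map $f\colon Q\to\R^n$ whose $k$-th coordinate is the distance to $F_k$. This map does not increase volume, because its coordinates are $1$-Lipschitz. Its image contains $\prod_k[0,d_k]$, because it is continuous and its $k$-th coordinate is $0$ on $F_k$ and at least $d_k$ on $F_k'$.

K. Kinneberg found a version of Theorem \ref{Derrick} in which the metric is replaced by a cover. Let $\mathcal{U}=\{U_i\}_{i\in I}$ be a cover of $Q$ by relatively open sets. A \textit{chain} is a finite sequence $U_{i_1},\ldots,U_{i_m}$, with $m\geq 1$, in which each set meets the next. It \textit{connects} $A$ and $B$ if its first set meets $A$ and its last set meets $B$. Given a \textit{weight function} $w\colon I\to[0,\infty)$, put
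$$\dist_w(A,B)=\inf\bigl\{w(i_1)+\cdots+w(i_m) : U_{i_1},\ldots,U_{i_m}\text{ connects $A$ and $B$}\bigr\}.$$
The following is the main theorem of \cite{Kin16}; the case in which all weights equal $1$ had appeared in \cite[Proposition 4.4]{Kin15}.

\begin{theorem}[Kinneberg {\cite[Theorem 1.5]{Kin16}}] \label{LV}
For every open cover $\{U_i\}_{i\in I}$ of $Q$ and all weight functions $w_1,\ldots,w_n$, the distances $d_k=\dist_{w_k}(F_k,F_k')$ satisfy
$$\sum_{i\in I}\ \prod_{k=1}^n w_k(i)\ \geq\ d_1\cdots d_n.$$
\end{theorem}

Kinneberg used it to bound the Hausdorff content of continuous images of cubes, and G. C. David and R. Schul later used it to bound mapping content \cite{DS21}. The purpose of this paper is to give a short proof.

Let us recall the argument in \cite{Kin16}, which is the only earlier proof that we know. Drawing on O. Schramm's work on square tilings \cite{Sch93}, it assigns to each $U_i$ a rectangle $R_i$ with side lengths $w_1(i),\ldots,w_n(i)$ and shows that these rectangles cover $\prod_k[0,d_k]$. Nearly all of the effort goes into constructing a continuous map $Q\to\bigcup_i R_i$ to play the role of $f$. A partition of unity sends $Q$ to the nerve of $\mathcal{U}$, and a piecewise affine map on the barycentric subdivision sends the nerve into the rectangles. A surjectivity lemma derived from Brouwer's theorem then applies. The construction requires that no $U_i$ meet two opposite faces. To remove this restriction, the cover is shrunk, thickened, and extended to a larger cube, and a limit is taken.

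We keep Kinneberg's rectangles and the final comparison of volumes, but we omit the entire construction. Instead, we take $f_k$ to be the chain distance to $F_k$ itself. The map $f=(f_1,\ldots,f_n)$ is typically discontinuous, and its image may be finite. Even so, for each $t\in\prod_k[0,d_k]$ there is a point of $Q$ in every neighborhood of which each $f_k$ takes both a value $\leq t_k$ and a value $\geq t_k$. If $U_i$ contains this point, then $R_i$ contains $t$. Sets that meet opposite faces need no separate treatment.

In Section \ref{prelim}, we derive the required topological lemma from Brouwer's theorem. The lemma is classical; our contribution is the observation that it can be applied directly to the discontinuous functions $f_k$. Section \ref{cube} contains the proof of Theorem \ref{LV}, and Section \ref{metric} recalls how the Hausdorff content bound follows.

\section{Notation and preliminaries} \label{prelim}

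Without a subscript, $\dist$ denotes metric distance, which on $Q$ is the Euclidean one. We write $\Vol$ for Lebesgue measure on $\R^n$. An infinite sum of non-negative terms means the supremum of its finite partial sums.

The quantity $\dist_w(A,B)$ is finite for non-empty $A,B\subset Q$. Indeed, the set of points that can be connected to $A$ by a chain is non-empty, and each $U_i$ either lies in this set or misses it. The set is therefore open and closed, so it equals $Q$.

The only theorem of topology that we quote is Brouwer's: \textit{every continuous map from $Q$ to itself has a fixed point} \cite[Corollary 2.15]{Hat02}.

\begin{lemma} \label{top}
For $1\leq k\leq n$, let $A_k\supset F_k$ and $B_k\supset F_k'$ be sets with $A_k\cup B_k=Q$. Then some point $p\in Q$ lies in the closure of each of these $2n$ sets.
\end{lemma}

\begin{proof}
Define a continuous map $T\colon Q\to\R^n$ by
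$$T_k(x)=x_k-\dist(x,A_k)+\dist(x,B_k).$$
The inclusions $F_k\subset A_k$ and $F_k'\subset B_k$ give $\dist(x,A_k)\leq x_k$ and $\dist(x,B_k)\leq 1-x_k$, so $T(Q)\subset Q$. At a fixed point $p$ of $T$, we have $\dist(p,A_k)=\dist(p,B_k)$ for every $k$. One of these two distances is zero because $p\in A_k\cup B_k$. Hence both are zero.
\end{proof}

For closed sets, this lemma is \cite[Theorem 3.1]{Mug13}, where M. M\"uger extracts it from W. Kulpa's proof of the Poincar\'e--Miranda theorem \cite{Kul97}. The difference of distances used above appears in \cite[Remark A.4]{Mug13}. Moving points by signed distances and applying Brouwer's theorem is also the standard way to show, in dimension theory, that $n$ closed sets separating the respective pairs of opposite faces of $Q$ have a common point \cite[Chapter IV]{HW41}.

\section{The length-volume inequality for cubes} \label{cube}

\begin{proof}[Proof of Theorem \ref{LV}]
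Choose a finite set $I_0\subset I$ such that the sets $U_i$, $i\in I_0$, are non-empty and cover $Q$.

\textbf{Step 1: Define the rectangles.} For $1\leq k\leq n$, let
$$f_k(x)=
\begin{cases}
0 & \text{if } x\in F_k,\\
\dist_{w_k}(F_k,\{x\}) & \text{if } x\in Q\setminus F_k.
\end{cases}$$
Then $f_k\geq d_k$ on $F_k'$. Moreover,
\begin{equation} \label{osc}
f_k(y)\leq \dist_{w_k}(F_k,\{y\})\leq f_k(x)+w_k(i) \qquad\text{for all } x,y\in U_i.
\end{equation}
For the second inequality, use the one-term chain $U_i$ if $x\in F_k$; otherwise, append $U_i$ to an arbitrary chain connecting $F_k$ and $\{x\}$. By \eqref{osc}, for each $i\in I_0$ the set $f_k(U_i)$ lies in a closed interval $J_k(i)$ of length $w_k(i)$. Put
$$R_i=J_1(i)\times\cdots\times J_n(i).$$

\textbf{Step 2: Show that they cover $\prod_k[0,d_k]$.} Fix $t\in\prod_k[0,d_k]$. The sets
$$A_k=\{x\in Q : f_k(x)\leq t_k\}\supset F_k, \qquad B_k=\{x\in Q : f_k(x)\geq t_k\}\supset F_k'$$
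have union $Q$. Let $p$ be the point given by Lemma \ref{top}, and choose $i\in I_0$ with $p\in U_i$. Since $U_i$ is open, it meets both $A_k$ and $B_k$ for every $k$. Thus, the interval $J_k(i)$ contains a number $\leq t_k$ and a number $\geq t_k$, and so it contains $t_k$. This shows that $t\in R_i$.

Comparing volumes, we conclude that
\[
d_1\cdots d_n\leq\sum_{i\in I_0}\Vol(R_i)\leq\sum_{i\in I}\ \prod_{k=1}^n w_k(i). \qedhere
\]
\end{proof}

\begin{remark}
Some input as strong as Brouwer's theorem is unavoidable, since Theorem \ref{LV} implies it at once. The argument is in the spirit of D. Gale's deduction from the game of Hex \cite{Gal79}. If a continuous map $h\colon Q\to Q$ had no fixed point, then the $2n$ open sets $U_k^{\pm}=\{x\in Q : \pm(h_k(x)-x_k)>0\}$ would cover $Q$. Let $w_k$ be $0$ on $U_k^{+}$ and $U_k^{-}$, and $1$ on the other sets. The sum in Theorem \ref{LV} is then $0$. However, $U_k^+$ and $U_k^-$ are disjoint, the first misses $F_k'$, and the second misses $F_k$. Every chain connecting $F_k$ and $F_k'$ must therefore use some other set, so $d_k\geq 1$ for all $k$, a contradiction.
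\end{remark}

\section{Hausdorff content in metric spaces} \label{metric}

For completeness, we record the main application in \cite{Kin16}, with the deduction given there. If $E$ is a compact subset of a metric space, let $\mathcal{H}_n^{\infty}(E)$ be the infimum of $\sum_i(\diam V_i)^n$ over all open covers $\{V_i\}$ of $E$.

\begin{corollary}[{\cite[Corollary 4.2]{Kin16}}]
Every continuous map $g$ from $Q$ to a metric space satisfies
$$\mathcal{H}_n^{\infty}(g(Q))\geq\prod_{k=1}^n\dist(g(F_k),g(F_k')).$$
\end{corollary}

\begin{proof}
Let $\{V_i\}$ be an open cover of $g(Q)$, which we may assume to consist of non-empty bounded sets. Apply Theorem \ref{LV} with $U_i=g^{-1}(V_i)$ and $w_k(i)=\diam V_i$. The triangle inequality along a chain gives $d_k\geq\dist(g(F_k),g(F_k'))$, so $\sum_i(\diam V_i)^n$ is at least the stated product.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bes52}
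A. S. Besicovitch, \textit{On two problems of Loewner}, J. London Math. Soc. \textbf{27} (1952), 141--144.

\bibitem{DS21}
G. C. David and R. Schul, \textit{Lower bounds on mapping content and quantitative factorization through trees}, arXiv:2107.01108.

\bibitem{Der69}
W. R. Derrick, \textit{A volume-diameter inequality for $n$-cubes}, J. Analyse Math. \textbf{22} (1969), 1--36.

\bibitem{Gal79}
D. Gale, \textit{The game of Hex and the Brouwer fixed-point theorem}, Amer. Math. Monthly \textbf{86} (1979), 818--827.

\bibitem{Hat02}
A. Hatcher, \textit{Algebraic topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{HW41}
W. Hurewicz and H. Wallman, \textit{Dimension theory}, Princeton University Press, Princeton, 1941.

\bibitem{Kin15}
K. Kinneberg, \textit{Rigidity for quasi-M\"obius actions on fractal metric spaces}, J. Differential Geom. \textbf{100} (2015), 349--388; arXiv:1308.0639.

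\bibitem{Kin16}
K. Kinneberg, \textit{Discrete length-volume inequalities and lower volume bounds in metric spaces}, Math. Z. \textbf{282} (2016), 747--768. Numbering follows arXiv:1410.5692.

\bibitem{Kul97}
W. Kulpa, \textit{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly \textbf{104} (1997), 545--550.

\bibitem{Mug13}
M. M\"uger, \textit{A remark on the invariance of dimension}, arXiv:1310.8090.

\bibitem{Sch93}
O. Schramm, \textit{Square tilings with prescribed combinatorics}, Israel J. Math. \textbf{84} (1993), 97--118.

\end{thebibliography}

\end{document}
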